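\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\T}{^{\intercal}}
\newcommand{\PS}{\Phi^{\rm S}_\alpha(d)}
\newcommand{\PMS}{\Phi^{\rm MS}_\alpha(d)}
\newcommand{\Pm}{\hat\Psi_{\max}}
\newcommand{\Pb}{\hat\Psi^{\rm MB}_{\max}}

\begin{document}

\title{Sharp Growth Conditions for Two-Sample Smooth Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how fast the number $d$ of basis functions and the dimension $p$ may grow with the sample size $n$ in the two-sample smooth tests of Zhou, Zheng and Zhang. The univariate test is shown to have the correct asymptotic size if and only if $\limsup d/n\le1$ for the trigonometric series, and, among $d\le n$, if and only if $d=o(n/\log n)$ for the Legendre series. The known sufficient conditions were roughly $d\ll n^{1/4}$ and $d\ll n^{1/9}$. For the trigonometric series we also find the optimal exponent of $d$ in the local power theorem. The multivariate bootstrap test is shown to be valid for both series when $d^2p^3\log^6n=o(n)$, which raises the admissible dimension from about $n^{1/7}$ to about $n^{1/3}$. This follows from a bound for general orthonormal systems and atomless distributions, in which neither of the exponents $2$ and $3$ can be lowered.
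\end{abstract}

\noindent{\bf Keywords}: Neyman's smooth test; Two-sample problem; Legendre polynomials; Multiplier bootstrap; Superconcentration

\section{Introduction}

Let $X_1,\dots,X_n$ and $Y_1,\dots,Y_m$ be independent samples of comparable sizes from unknown distributions $F$ and $G$ on $\R^p$, and consider the problem
\begin{equation}
H_0:F=G\quad\text{versus}\quad H_1:F\ne G .
\end{equation}
Zhou, Zheng and Zhang (2017), henceforth ZZZ, proposed to reject $H_0$ when the largest of $d$ estimated Fourier coefficients is large. Their tests can only see departures in the first $d$ orthogonal directions, so it matters how large $d$ may be. In the multivariate case the same question arises for $p$.

\subsection{Univariate case: $p=1$}

Smooth tests originate with Neyman (1937). Two-sample versions based on sums of squares were studied by Janic-Wr\'oblewska and Ledwina (2000) and by Bera, Ghosh and Xiao (2013). For the maximum-type test, Theorem~4.1 of ZZZ gives the correct asymptotic size when $d=o\{(n/\log n)^{1/4}\}$ for the trigonometric series and $d=o\{(n/\log n)^{1/9}\}$ for the Legendre series. We know of no later enlargement of these ranges. They come from a second-order Taylor expansion of the basis functions around the true distribution function.

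We find the exact ranges, and they are nearly linear in $n$. No Taylor expansion is available at such frequencies. We work instead with the numbers of $Y$'s between consecutive $X$'s, which are geometric variables conditioned on their sum, as in Holst and Rao (1980). The problem then becomes one about the basis functions on the grid $\{i/n\}$. For Legendre polynomials of degree close to $n$ the quadrature error on this grid is delicate, and the exact threshold requires an exponential tail bound for it over the degrees. The test breaks down at $d\asymp n/\log n$ because of the few $Y$'s that fall outside the range of the $X$'s.

\subsection{Multivariate case: $p\ge2$}

The multivariate test of ZZZ maximizes over all one-dimensional projections and takes its critical value from the multiplier bootstrap. Write $B_{\ell d}$ for the largest sup-norm of the $\ell$th derivatives of the basis functions. Their Theorem~4.3 requires
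\begin{equation}\label{old}
\max(p^7B_{1d}^2,\;pB_{2d}^2)\le Cn^{1-c},\qquad d\le\min\{n,m,e^{Cp}\}.
\end{equation}
We replace this by $K_d^2p^3\log^6n=o(n)$ and $d\le n$, where $K_d\le B_{1d}$ is a weighted bound on first derivatives. It is $O(d)$ for both standard series.

One ingredient is the recent central limit theorem of Chernozhukov, Chetverikov, Kato and Koike (2026), which permits singular covariance matrices; see also Lopes and Masini (2026). That theorem concerns sums of independent vectors, and does not affect the restrictions that come from estimating $F$. We treat those by a martingale linearization that uses no second derivative. We also show that both exponents in the new condition are optimal. Chernozhukov et al.\ (2026) give lower bounds for general sums, but here the example has to be realized by projections in $\R^p$.

The table lists the admissible ranges, ignoring logarithmic factors and arbitrarily small powers of $n$.

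\begin{center}
\begin{tabular}{llll}
\toprule
&Series&ZZZ&This paper\\
\midrule
Univariate size&trigonometric&$d^4\ll n$&$d\le n$\\
&Legendre&$d^9\ll n$&$d\ll n$\\
Univariate power&trigonometric&$d^4\ll n$&$d^2\ll n$\\
&Legendre&$d^9\ll n$&$d^3\ll n$\\
Multivariate size&trigonometric&$p^7d^2+pd^4\ll n$&$p^3d^2\ll n$\\
&Legendre&$p^7d^5+pd^9\ll n$&$p^3d^2\ll n$\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Organization of the paper}

Sections~\ref{uni} and~\ref{multi} recall the tests. Section~\ref{theory} states the results, and Section~\ref{disc} describes what remains open. The theorems are proved in Section~\ref{proofs}, and two lemmas on Legendre polynomials in Section~\ref{tech}.

\medskip\noindent{\sc Notation.} Put $N=n+m$, $[d]=\{1,\dots,d\}$ and $v(z)=z(1-z)$. The Euclidean and maximum norms are $|\cdot|$ and $|\cdot|_\infty$, and $\mathcal S^{p-1}$ is the unit sphere of $\R^p$. The standard normal distribution function is $\Phi$, and $\mathbf G=(G_1,\dots,G_d)\T$ is a standard normal vector. We write $a\lesssim b$ for $a\le Cb$. Unless a subscript says otherwise, the positive constants $C,c$ depend only on $c_0$ in Assumption~\ref{ass}. Limits are taken as $n\to\infty$, and $n$ is assumed large in the proofs.

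\section{Testing equality of two univariate distributions}\label{uni}

Let $1,\psi_1,\dots,\psi_d$ be orthonormal in $L_2[0,1]$, and let $F_n$ be the empirical distribution function of the $X$'s. The statistic of ZZZ is
\begin{equation}
\hat\Psi(d)=\max_{k\in[d]}|T_k|,\qquad T_k=\sqrt{\frac{nm}N}\,\frac1m\sum_{j=1}^m\psi_k(F_n(Y_j)).
\end{equation}
Their test is $\PS=I\{\hat\Psi(d)\ge c_\alpha(d)\}$, where $c_\alpha(d)$ is the $(1-\alpha)$-quantile of $|\mathbf G|_\infty$. The two standard bases are
\begin{itemize}
\item[(i)] the trigonometric series $\psi_k(z)=\sqrt2\cos(\pi kz)$;
\item[(ii)] the Legendre series $\psi_k(z)=\sqrt{2k+1}\,P_k(2z-1)$, for which $\|\psi_k\|_\infty=\psi_k(1)=\sqrt{2k+1}$.
\end{itemize}

\section{Testing equality of two multivariate distributions}\label{multi}

For $u\in\mathcal S^{p-1}$, let $F_n^u$ be the empirical distribution function of the $u\T X_i$. Let $e_1,\dots,e_n$ be independent standard normal variables, independent of the data, and put
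\begin{align}
\Pm&=\sqrt{\frac{nm}N}\,\sup_u\max_{k\in[d]}\Big|\frac1m\sum_{j=1}^m\psi_k(F_n^u(u\T Y_j))\Big|,\\
\Pb&=\sup_u\max_{k\in[d]}\Big|\frac1{\sqrt n}\sum_{i=1}^ne_i\,\psi_k(F_n^u(u\T X_i))\Big|.
\end{align}
The test is $\PMS=I\{\Pm\ge\hat c_\alpha\}$, where $\hat c_\alpha$ is the $(1-\alpha)$-quantile of $\Pb$ given the data.

ZZZ assume that $F$ is absolutely continuous and let $u$ run over the whole sphere. We allow singular distributions as well, such as those in their Examples~6 and~7, for which a projection may be constant. We therefore take the suprema over the \emph{tie-free} directions, those along which the $N$ projections are distinct. For absolutely continuous $F$, our theorem covers both conventions.

\section{Theoretical properties}\label{theory}

\begin{assumption}\label{ass}
The two samples are independent and each is i.i.d., the distribution $F$ has no atoms, and $c_0\le m/n\le1/c_0$ for a constant $c_0>0$.
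\end{assumption}

We call a test \emph{valid} if its rejection probability under $H_0$ differs from $\alpha$ by $o(1)$, uniformly in $\alpha\in(0,1)$. By monotonicity in $\alpha$, it is enough to check this for each fixed $\alpha$.

\subsection{Asymptotic properties of $\PS$}

\begin{theorem}\label{size}
Let $p=1$ and let Assumption~\ref{ass} hold.
\begin{itemize}
\item[\rm(i)] For the trigonometric series, $\PS$ is valid if and only if $\limsup d/n\le1$.
\item[\rm(ii)] For the Legendre series with $d\le n$, $\PS$ is valid if and only if $d=o(n/\log n)$. If $\liminf(d\log n)/n>0$, then $\liminf P_{H_0}\{\PS=1\}>\alpha$ for every $\alpha\in(0,1)$.
\end{itemize}
\end{theorem}

Part (ii) is in line with the simulations of ZZZ, where the Legendre test becomes liberal as $d$ grows and the trigonometric test does not.

We turn to the local alternatives of their Theorem~4.2. Under $P_\theta$, the variable $F(Y_1)$ has density $\rho_\theta\propto\exp(\sum_{k\le d}\theta_k\psi_k)$ on $[0,1]$. For fixed $\lambda>0$, let
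\[
\Theta=\{\theta\in\R^d:|\theta|_\infty=\tau\},\qquad\tau=\lambda\sqrt{(\log d)/\bar n},\qquad\bar n=2nm/N.
\]

\begin{theorem}\label{power}
Let $p=1$, let Assumption~\ref{ass} hold, and let $d\to\infty$.
\begin{itemize}
\item[\rm(i)] Suppose $d^2\log n=o(n)$ for the trigonometric series, or $d^3\log n=o(n)$ for the Legendre series. If $\lambda>2$, then $\inf_{\theta\in\Theta}P_\theta\{\PS=1\}\to1$.
\item[\rm(ii)] For the trigonometric series with $d=\lfloor n^a\rfloor$, $1/2<a<1$, and $\theta=(0,\dots,0,\tau)\T$, we have $P_\theta\{\PS=1\}\to\alpha$ for every $\lambda>0$.
\end{itemize}
\end{theorem}

\subsection{Asymptotic properties of $\PMS$}

Now let $1,\psi_1,\dots,\psi_d$ be any orthonormal system of absolutely continuous functions, possibly depending on $n$. Define
\begin{equation}
K_d=\max_{k\in[d]}\big\|v^{3/4}\psi_k'\big\|_\infty .
\end{equation}
Since $v^{-3/4}$ is integrable and $\int\psi_k=0$, the total variation and the sup-norm of $\psi_k$ are $O(K_d)$. In particular $K_d\gtrsim1$.

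\begin{theorem}\label{msize}
Let Assumption~\ref{ass} hold and let $d\le n$, $n\ge2$. Then
\begin{equation}
\sup_{0<\alpha<1}\big|P_{H_0}\{\PMS=1\}-\alpha\big|\le C\Big(\frac{K_d^2\,p^3\log^6n}{n}\Big)^{1/6}.
\end{equation}
If $F$ is absolutely continuous, the same bound holds with the suprema taken over all of $\mathcal S^{p-1}$. For the trigonometric and Legendre series $K_d\lesssim d$, so the test is valid when $d^2p^3\log^6n=o(n)$.
\end{theorem}

\begin{theorem}\label{lower}
Let $m=n$ and $d=1$.
\begin{itemize}
\item[\rm(i)] For $p=1$ there are smooth functions $\psi_1$ with $K_1=O(\sqrt n)$ for which $\Phi^{\rm MS}_\alpha(1)$ is not valid.
\item[\rm(ii)] There are functions $\psi_1\in C^2[0,1]$ with $\|\psi_1'\|_\infty+\|\psi_1''\|_\infty\le(\log n)^C$, dimensions $p\le n^{1/3}(\log n)^C$, and atomless distributions $F$ on $\R^p$, such that $P_{H_0}\{\Phi^{\rm MS}_\alpha(1)=1\}\to1$ for every $\alpha\in(0,1)$.
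\end{itemize}
\end{theorem}

\begin{remark}
Since $K_d\le B_{1d}$, condition \eqref{old} makes the bound in Theorem~\ref{msize} tend to zero. Theorems~\ref{msize} and~\ref{lower} together say that, in this setting, the condition $K_d^{\,a}p^{\,b}\le n^{1-c}$ guarantees validity for every $c>0$ if and only if $a\ge2$ and $b\ge3$.
\end{remark}

\section{Discussion}\label{disc}

The trigonometric test keeps its level until the basis functions begin to repeat on the grid $\{i/n\}$. Its power guarantee ends much earlier, near $d=\sqrt n$, because the error in $F_n$ then scrambles the phase of the signal. It is therefore power that limits the useful choice of $d$.

Several questions are not settled here. Theorem~\ref{lower} shows that the boundary $K_d^2p^3=n$ is sharp at its two ends, and we have not proved sharpness in between. Its examples use specially chosen functions $\psi_1$, and the distribution in part (ii) is singular. A wider multivariate range thus remains possible for the two standard series, or for absolutely continuous $F$. We also do not claim that the Legendre range in Theorem~\ref{power} is optimal.

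\section{Proof of the main results}\label{proofs}

We quote three results. For random vectors in $\R^D$, let $\varrho(W,Z)$ be the supremum of $|P(W\in A)-P(Z\in A)|$ over axis-parallel rectangles $A$.

\begin{lemma}\label{tools}
Let $Z$ be a centered Gaussian vector in $\R^D$ whose coordinates have variance at least $1/2$.
\begin{itemize}
\item[\rm(i)] {\rm(Chernozhukov et al., 2026, Corollary 2.)} Let $\xi_1,\dots,\xi_n$ be independent and centered, with $E\exp(|\xi_{ij}|/B)\le2$ for all $i,j$ and some $B\ge1$. If $W=n^{-1/2}\sum_i\xi_i$ has the covariance of $Z$, then $\varrho(W,Z)\lesssim Bn^{-1/2}\{\log(en)\log(eD)\}^{3/2}$.
\item[\rm(ii)] {\rm(Chernozhukov et al., 2022, Proposition 2.1.)} If $Z'$ is centered Gaussian and the two covariance matrices differ entrywise by at most $\varepsilon$, then $\varrho(Z',Z)\lesssim\sqrt\varepsilon\log(eD)$.
\item[\rm(iii)] {\rm(Nazarov's inequality; Chernozhukov et al., 2017, Lemma A.1.)} For all $\mathbf b\in\R^D$, $t\in\R$ and $\varepsilon>0$, $P(t\le|Z+\mathbf b|_\infty\le t+\varepsilon)\lesssim\varepsilon\sqrt{\log(eD)}$.
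\end{itemize}
\end{lemma}

For Theorems~\ref{size} and~\ref{power}, Proposition~2.1 of Chernozhukov et al.\ (2017) would serve equally well in place of (i).

The next two lemmas are proved in Section~\ref{tech}. Put $S_k=\sum_{i=1}^{n-1}\psi_k(i/n)$.

\begin{lemma}\label{gram}
The Legendre series satisfies $|\psi_k|\lesssim v^{-1/4}$ and $|\psi_k'|\lesssim kv^{-3/4}$ for all $k$. For $k,l\in[n]$,
\begin{equation}\label{grameq}
\max_{0<i<n}|\psi_k(i/n)|\lesssim n^{1/4},\qquad\Big|\frac1n\sum_{i=1}^{n-1}\psi_k(i/n)\psi_l(i/n)-\delta_{kl}\Big|\lesssim n^{-1/10}.
\end{equation}
\end{lemma}

\begin{lemma}\label{bias}
For the Legendre series and $d\le n$, we have $\max_{k\le d}|S_k|\lesssim\sqrt d\log n$. If also $d\ge n^{9/10}$, then
\begin{equation}\label{tail}
\#\{k\in[d]:|S_k|>x\sqrt d\}\le Cde^{-cx}\quad\text{for all }x>0.
\end{equation}
\end{lemma}

For the trigonometric series and $k,l<n$, both \eqref{grameq} and $|S_k|\le\sqrt2$ follow from the fact that $\sum_{i=1}^{n-1}\cos(\pi ji/n)\in\{0,-1\}$ for $0<j<2n$.

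\subsection{Proof of Theorem~\ref{size}}

Put $\mu=m/(n+1)$ and $\gamma=\sqrt{n/(mN)}\asymp n^{-1/2}$. Let $M_0,M_n$ be geometric variables on $\{0,1,\dots\}$ with mean $\mu$, independent of each other and of $\mathbf G$. Define $\mathbf b=(b_1,\dots,b_d)\T$ by
\[
b_k=\gamma\{\mu S_k+M_0\psi_k(0)+M_n\psi_k(1)\}.
\]

\begin{proposition}\label{approx}
For the trigonometric series with $d<n$, and for the Legendre series with $d\le n$,
\[
\sup_t\big|P_{H_0}\{\hat\Psi(d)\le t\}-P(|\mathbf G+\mathbf b|_\infty\le t)\big|\lesssim n^{-1/25}.
\]
\end{proposition}

This and the later propositions are proved in Section~\ref{props}.

\medskip\noindent{\it Trigonometric series.} If $d<n$, then $|\mathbf b|_\infty=O_P(n^{-1/2})$, and Lemma~\ref{tools}(iii) gives
\begin{equation}\label{trigks}
\sup_t|P_{H_0}\{\hat\Psi(d)\le t\}-P(|\mathbf G|_\infty\le t)|\to0 .
\end{equation}
Next let $n\le d<2n$. We have $T_{2n-k}=T_k$. Given the $X$'s, the variable $T_n$ has variance at most $2$ and mean $\sqrt{2nm/N}\sum_i(-1)^iD_i$, where $D_0,\dots,D_n$ are the spacings of the $F(X_i)$. Hence $T_n=O_P(1)$. As $c_\alpha(d)\to\infty$, \eqref{trigks} with $n-1$ functions shows that the acceptance probability is $(1-\alpha)^{(n-1)/d}+o(1)$. Finally, if $d\ge2n$, then $\hat\Psi(d)=T_{2n}=\sqrt{2nm/N}$ is not random. These three cases prove (i).

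\medskip\noindent{\it Legendre series.} Fix $\alpha$, and put $t=c_\alpha(d)$ and $q(b)=P(|G_1+b|>t)$. Then $q$ increases with $|b|$, $\{1-q(0)\}^d=1-\alpha$, and $q(0)\le C_\alpha/d$. By Proposition~\ref{approx}, the acceptance probability is $E\Pi+o(1)$, where
\[
\Pi=\prod_{k\le d}\{1-q(b_k)\}\le1-\alpha .
\]

Suppose $d=o(n/\log n)$. The normal hazard rate is at most $t+1$ on $(-\infty,t]$, so $q(b)\le q(0)e^{(t+1)|b|}$. Therefore
\[
0\le1-\alpha-\Pi\le\frac{C_\alpha}d\sum_{k\le d}\Big[\exp\big\{\omega\big(|S_k|/\sqrt d+M_0+M_n\big)\big\}-1\Big],
\]
with $\omega=C_\alpha\sqrt{(d\log n)/n}\to0$. The right side tends to zero in probability. This follows from the first bound of Lemma~\ref{bias} when $d<n^{9/10}$, and from \eqref{tail} otherwise. So the test is valid.

Suppose instead that $\liminf(d\log n)/n>0$. Then $t\sim\sqrt{2\log n}$. The values $(0,0)$ and $(0,1)$ of $(M_0,M_n)$ each have probability at least $c$. For $k\ge d/2$ the corresponding values of $b_k$ differ by $\gamma\sqrt{2k+1}\ge2\eta/t$, for a fixed $\eta>0$. Hence, for one of these two outcomes, $|b_k|\ge\eta/t$ for at least $d/4$ indices. Since $q(\eta/t)/q(0)\to\cosh\eta$, on this outcome
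\[
\Pi\le(1-\alpha)^{(3+\cosh\eta)/4}+o(1).
\]
Thus $\limsup E\Pi<1-\alpha$. Applying this along subsequences completes the proof. \qed

\subsection{Proof of Theorem~\ref{power}}

The following linearization is also the basis of Theorem~\ref{msize}.

\begin{proposition}\label{lin}
Let $\psi$ be absolutely continuous, with $\int_0^1\psi=0$ and $|\psi'|\le Kv^{-3/4}$. Let $U_1,\dots,U_n$, $V_1,\dots,V_m$ be independent and uniform on $(0,1)$. Let $F_n$ be the empirical distribution function of the $U_i$, and put $\Delta=\psi\circ F_n-\psi$. If $\log n\le L\le n/2$, then with probability at least $1-Ce^{-L}$,
\begin{align}
\int_0^1\Delta^2+\frac1n\sum_i\Delta(U_i)^2&\lesssim K^2L/n,\label{l1}\\
\Big|\int_0^1\Delta+\frac1n\sum_i\psi(U_i)\Big|&\lesssim KL/n,\label{l2}\\
\Big|\frac1m\sum_j\Delta(V_j)+\frac1n\sum_i\psi(U_i)\Big|&\lesssim KL/n.\label{l3}
\end{align}
\end{proposition}

After transforming the data by $F$, we may assume that $X_i=U_i$ is uniform and that $Y_j$ has density $\rho_\theta$.

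\medskip\noindent{\it Part (i).} Take any sequence $\theta\in\Theta$, choose $k$ with $|\theta_k|=\tau$, and put $g=\sum_l\theta_l\psi_l$ and $\Delta=\psi_k\circ F_n-\psi_k$. The hypotheses give $\|g\|_\infty\le dB_{0d}\tau\to0$. Hence $\rho_\theta\le2$ and $\|\rho_\theta-1-g\|_1\lesssim\|g\|_2^2\le d\tau^2$.

Given the $X$'s, the average $m^{-1}\sum_j\psi_k(F_n(Y_j))$ has variance $O_P(1/n)=o_P(\tau^2)$ by \eqref{l1}. Its mean is
\[
\theta_k+\int\Delta+\int\Delta g+O(B_{0d}d\tau^2).
\]
The last term is $o(\tau)$. By \eqref{l2}, $\int\Delta=O_P(n^{-1/2}+n^{-1}d\log n)=o_P(\tau)$. It remains to show $\int\Delta g=o_P(\tau)$. Indeed, this gives $|T_k|=\{\lambda/2+o_P(1)\}\sqrt{2\log d}$, whereas $c_\alpha(d)\sim\sqrt{2\log d}$.

For the Legendre series, \eqref{l1} gives $\|\Delta\|_2\|g\|_2=O_P\{\tau(d^3n^{-1}\log n)^{1/2}\}=o_P(\tau)$.

For the trigonometric series, extend $\beta(z)=F_n(z)-z$ to an odd function of period $2$. There are deterministic numbers $|t_j|\le\tau$ such that
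\[
\int_0^1\Delta g=\frac12\operatorname{Re}\sum_{|j|\le2d}t_j\int_{-1}^1e^{\ii\pi jz}\big(e^{\ii\pi k\beta(z)}-1\big)\,dz .
\]
Write $e^{\ii\pi k\beta}-1=\ii\pi k\beta+R$. The integral $\int_{-1}^1e^{\ii\pi jz}\beta(z)\,dz$ vanishes for $j=0$ and otherwise equals $2\ii(\pi jn)^{-1}\sum_i\cos(\pi jU_i)$. These sums are uncorrelated for different $|j|$, so the linear term contributes $O_P(\tau k/\sqrt n)$.

The remainder satisfies $|R(y)-R(z)|\lesssim k^2\|\beta\|_\infty|\beta(y)-\beta(z)|$. Apply the Cauchy--Schwarz inequality and Parseval's identity on each block $2^s\le|j|<2^{s+1}$, as in Bernstein's theorem on absolutely convergent Fourier series. The Fourier coefficients of $R$ then satisfy
\[
\sum_{|j|\le2d}|\hat R_j|\lesssim k^2\|\beta\|_\infty\Big\{\|\beta\|_\infty+\sum_{1\le 2^s\le2d}2^{s/2}\|\beta(\cdot+2^{-s-1})-\beta\|_2\Big\}.
\]
Since $\|\beta\|_\infty=O_P(n^{-1/2})$ and $E\|\beta(\cdot+y)-\beta\|_2^2\lesssim y/n$, this is $O_P(k^2n^{-1}\log d)=o_P(1)$. Part (i) follows.

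\medskip\noindent{\it Part (ii).} Here constants may depend on $a$ and $\lambda$. We have $\rho_\theta=1+\tau\psi_d+O(\tau^2)$ uniformly. Couple each $Y_j$ with a uniform variable that differs from it with probability $O(\tau)$, and let $T_l^0$ be the resulting null statistics. Bernstein's inequality, given the $X$'s, yields
\begin{equation}\label{pw}
\max_{l\le d}|T_l-T_l^0|\lesssim\sqrt{\log n}\,\max_{l\le d}|I_l|+O_P(n^{-1/5}),\qquad I_l=\int_0^1e^{\ii\pi lF_n(z)}\psi_d(z)\,dz .
\end{equation}
Fix $a'\in(1/2,a)$. For $l\le n^{a'}$, integration by parts gives $|I_l|\lesssim l/d\lesssim n^{a'-a}$.

For $l>n^{a'}$, fix an integer $r$. Expanding the power gives
\[
E|I_l|^{2r}\le2^r\int_{[0,1]^{2r}}\big|Ee^{\ii\pi l\chi(U_1)/n}\big|^n\,dz_1\cdots dz_{2r},\qquad\chi(y)=\sum_{s=1}^{2r}(-1)^sI(y\le z_s).
\]
Let $x$ be the length of the set on which $\chi$ is odd. Two independent copies of $\chi(U_1)$ differ with probability at least $2x(1-x)$. Since $rl/n\to0$, the integrand is at most $\exp\{-cx(1-x)l^2/n\}$. For uniform $z_s$, the length $x$ has the Beta$(r,r+1)$ law, so $E|I_l|^{2r}\le C_r(n/l^2)^r$.

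Taking $r$ large and using a union bound, we find that \eqref{pw} is $O_P(n^{-c})$. Now apply \eqref{trigks} and Lemma~\ref{tools}(iii). \qed

\subsection{Proof of Theorem~\ref{msize}}

Put $\varepsilon=K_dp^{3/2}n^{-1/2}\log^3n$, which we may assume to be small. Put also $L=\log(n^2N^{6p})\asymp p\log n$.

\medskip\noindent{\it Step 1.} We reduce to finitely many directions by a variant of the ghost sample of Vapnik and Chervonenkis (1971). Draw a population $\mathcal W=(W_1,\dots,W_{N^3})$ i.i.d.\ from $F$. Independently, draw i.i.d.\ uniform indices $J_1,\dots,J_N\in[N^3]$ and i.i.d.\ uniform $\zeta_1,\dots,\zeta_N\in(0,1)$. With probability at least $1-1/N$ the indices are distinct, and we then take $(X_1,\dots,X_n,Y_1,\dots,Y_m)=(W_{J_1},\dots,W_{J_N})$. Otherwise we take a fresh sample. The data have the correct law. From now on we condition on $\mathcal W$.

The points of $\mathcal W$ are distinct. The hyperplanes orthogonal to their differences cut $\R^p$ into at most $N^{6p}$ cells, so projections induce at most $N^{6p}$ strict rankings $\sigma:[N^3]\to[N^3]$. When the indices are distinct, the restrictions of these rankings are exactly the orderings of the data along tie-free directions. For each $\sigma$, the variables
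\[
\{\sigma(J_i)-\zeta_i\}/N^3,\qquad i\in[N],
\]
are independent and exactly uniform, and they order the data as $\sigma$ does. Call them $U_1^\sigma,\dots,U_n^\sigma$, $V_1^\sigma,\dots,V_m^\sigma$. Define vectors with at most $e^L/n$ coordinates by
\[
\Lambda_{\sigma k}=\sqrt{\frac{nm}N}\Big\{\frac1m\sum_j\psi_k(V_j^\sigma)-\frac1n\sum_i\psi_k(U_i^\sigma)\Big\},\qquad
\Lambda^e_{\sigma k}=\frac1{\sqrt n}\sum_ie_i\psi_k(U_i^\sigma).
\]
Apply Proposition~\ref{lin} to every pair $(\sigma,k)$. We use \eqref{l3} for the statistic, and \eqref{l1} with the Gaussian tail bound for the bootstrap. With probability at least $1-C/n$,
\begin{equation}\label{unif}
\big|\Pm-|\Lambda|_\infty\big|+\big|\Pb-|\Lambda^e|_\infty\big|\lesssim K_dL/\sqrt n .
\end{equation}

\medskip\noindent{\it Step 2.} For absolutely continuous $F$, the bound \eqref{unif} persists when all directions are allowed. To see this, note that the edge vectors of any forest with $p$ edges on the data have a joint density, and so are almost surely linearly independent. Hence, in every direction, fewer than $2p$ observations are involved in ties. A small perturbation to a tie-free direction leaves the terms of all other observations unchanged. The two statistics therefore change by $O\{K_dpn^{-1/2}(1+\max_i|e_i|)\}$, which is absorbed in \eqref{unif}.

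\medskip\noindent{\it Step 3.} We use two bootstrap replicates, as in B\"ucher and Kojadinovic (2019). Let $e'$ be an independent copy of $e$. The vectors $\Lambda$, $\Lambda^e$ and $\Lambda^{e'}$ have a common covariance matrix $\Sigma$ with unit diagonal, and the last two are uncorrelated. Let $H$ be the distribution function of $|Z|_\infty$ for $Z\sim N(0,\Sigma)$. Let $\hat H$ be that of $\Pb$ given the data.

Apply Lemma~\ref{tools}(i) to $\Lambda$ and to $(\Lambda^e,\Lambda^{e'})$, with $B\lesssim K_d$. Together with \eqref{unif} and Lemma~\ref{tools}(iii), this gives, for all $t$,
\[
|P(\Pm\le t)-H(t)|+|E\hat H(t)-H(t)|+|E\hat H(t)^2-H(t)^2|\lesssim\varepsilon .
\]
Consequently $E\{\hat H(t)-H(t)\}^2\lesssim\varepsilon$.

As $H$ is continuous, we can choose $t_\pm$ with $H(t_\pm)=1-\alpha\pm\varepsilon^{1/3}$. If one of these levels is outside $(0,1)$, the corresponding one-sided conclusion is trivial. By Chebyshev's inequality, $t_-\le\hat c_\alpha\le t_+$ outside an event of probability $O(\varepsilon^{1/3})$. Hence $|P(\Pm\ge\hat c_\alpha)-\alpha|\lesssim\varepsilon^{1/3}$, and we average over $\mathcal W$.

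Finally, $K_d\lesssim d$ is clear for the trigonometric series, and is part of Lemma~\ref{gram} for the Legendre series. \qed

\subsection{Proof of Theorem~\ref{lower}}

{\it Part (i).} Take $\psi_1(z)=\sqrt{2-2/n}\cos(\pi z)+\sqrt{2/n}\cos(2\pi nz)$. The second term is constant on the grid $\{i/n\}$. It adds $1$ to the signed statistic in both directions $u=\pm1$, while the contribution of the first term changes sign with $u$. Thus $\Pm$ converges in law to $|G_1|+1$. The bootstrap sums for $u=\pm1$ are opposite up to $o_P(1)$ and have conditional variance $1+o(1)$. So $\hat c_\alpha\to c_\alpha(1)$ in probability, and the limiting size exceeds $\alpha$.

\medskip\noindent{\it Part (ii).} We first construct a problem in dimension $q$ whose statistic fluctuates only on the scale $q^{-1/2}$, up to logarithms. We then add coordinates that shift the statistic and its bootstrap version by different amounts.

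Put $\ell=\log n$, $q=\lfloor n^{1/3}/\ell^3\rfloor$ and $\kappa=\ell^b$, where $b\ge5$ is a large absolute constant. Let
\[
f(x)=c_\kappa e^{-2x^2}\sin(\kappa x),\qquad\psi=\psi_1=f\circ\Phi^{-1},
\]
with $c_\kappa>0$ chosen so that $\int_0^1\psi^2=1$. Then $c_\kappa\asymp1$, $\int_0^1\psi=0$, $\|\psi'\|_\infty\lesssim\kappa$, $\|\psi''\|_\infty\lesssim\kappa^2$, and $A:=\max\psi=-\min\psi\asymp1$. Let $\bG$ be the centered Gaussian process on $\mathcal S^{q-1}$ with covariance $Ef(u\T Z)f(w\T Z)$, where $Z\sim N(0,\mathbf I_q)$. As $f$ is odd, $M:=\max_u\bG_u=\max_u|\bG_u|$.

\begin{proposition}\label{super}
If $b$ is large enough, then $\operatorname{var}(M)\le\ell^5/q$ for all large $n$.
\end{proposition}

Put $s=\lceil\kappa n^{1/3}\rceil$ and $p=q+4s$. Let $F$ be the law of $(Z,\iota Z')$, where $Z'\sim N(0,\mathbf I_{4s})$, $\iota$ is Bernoulli with mean $s/n$, and $Z,Z',\iota$ are independent. Call an observation \emph{free} if $\iota=1$ and \emph{ordinary} otherwise.

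Each sample contains $\{1+o_P(1)\}s$ free observations. With probability tending to one, their last $4s$ coordinates form linearly independent vectors. The tie-free orderings are then exactly those obtained by ordering the ordinary observations along some $u\in\mathcal S^{q-1}$ and inserting the free ones anywhere.

\medskip\noindent{\it Step 1.} Condition on which observations are free. Let $\Psi_0$ and $\Psi_0^{\rm MB}$ be the two statistics computed from the ordinary observations, which are Gaussian samples in $\R^q$. We claim that
\begin{equation}\label{conc}
\Psi_0=EM+o_P(s/\sqrt n),\qquad\Psi_0^{\rm MB}=EM+o_P(s/\sqrt n).
\end{equation}
The error in \eqref{unif} is $O(\kappa q\ell/\sqrt n)=o(s/\sqrt n)$. By the Vapnik--Chervonenkis inequality for half-spaces, the uniform variables there differ from the values $\Phi(u\T Z)$ by $O_P(\sqrt{q\ell/n^3})$, uniformly in $u$. So we may use the summands $f(u\T Z)$ in $\Lambda$ and $\Lambda^e$. Since $f$ is $O(\kappa)$-Lipschitz, restricting these sums and $\bG$ to an $n^{-2}$-net of the sphere changes the maxima by $o_P(n^{-1/2})$. On the net, Lemma~\ref{tools}(i) has error $O(q^{3/2}\ell^3/\sqrt n)=o(1)$. As $(\ell^5/q)^{1/2}=o(s/\sqrt n)$, Proposition~\ref{super} gives \eqref{conc}.

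\medskip\noindent{\it Step 2.} Inserting the free observations changes each ordinary score in the bootstrap sum by $O_P(\kappa s/n)$. There are $e^{O(p\ell)}$ orderings, so the Gaussian maximal inequality bounds the total effect by $O_P(\kappa s\sqrt{p\ell}/n)=o_P(s/\sqrt n)$. The free observations themselves contribute at most $An^{-1/2}\sum_{i\text{ free}}|e_i|$. Hence
\begin{equation}\label{up}
\Pb\le EM+\{\sqrt{2/\pi}+o_P(1)\}As/\sqrt n .
\end{equation}

\medskip\noindent{\it Step 3.} Take a direction attaining $\Psi_0$. We suppose that the signed statistic is positive; otherwise exchange $A$ and $-A$ below. Insert the free $X$'s, say $s_1$ in number, as a block just after the ordinary $X$ of normalized rank $z_0$, where $\psi(z_0)=-A+o(1)$. Then insert the free $Y$'s where their score is $A+o(1)$.

For an ordinary $Y$, the value $z$ of the empirical distribution function becomes $z+(s_1/n)\{I(z\ge z_0)-z\}$. Its score therefore increases by
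\[
\frac{s_1}n\chi(z)+O(\kappa^2s_1^2/n^2),\qquad\chi(z)=\psi'(z)\{I(z\ge z_0)-z\}.
\]
The function $\chi$ has variation $O(\kappa^2)$ and integral $-\psi(z_0)$. The empirical law of the values $z$ is within Kolmogorov distance $O_P(\sqrt{q\ell/n})$ of the uniform law, in all directions at once. So the free $X$'s and the free $Y$'s each add $\{A+o_P(1)\}s/n$ to the average score. The change of normalization costs $O_P(\Psi_0s/n)=o_P(s/\sqrt n)$, because $EM\lesssim\sqrt{q\ell}$. Multiplying by $\sqrt{n/2}$ gives
\[
\Pm\ge EM+\{\sqrt2-o_P(1)\}As/\sqrt n .
\]
By \eqref{up} and Markov's inequality, $\hat c_\alpha\le EM+As/\sqrt n$ with probability tending to one. The test therefore rejects with probability tending to one. \qed

\subsection{Proof of Propositions~\ref{approx}--\ref{super}}\label{props}

\subsubsection{Proof of Proposition~\ref{approx}}

We randomize the second sample size, in the manner of H\'ajek (1960). Extend $Y_1,Y_2,\dots$ to an infinite i.i.d.\ sequence. Let $m'$ be an independent sum of $n+1$ i.i.d.\ geometric variables with mean $\mu$, and put
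\[
M_i=\#\{j\le m':F_n(Y_j)=i/n\},\qquad0\le i\le n.
\]
Given $m'$, all interleavings of the two samples are equally likely, so $(M_i)$ is uniform on the nonnegative integer vectors with sum $m'$. Independent geometric variables have the same conditional law. Hence $M_0,\dots,M_n$ are i.i.d.\ geometric with mean $\mu$.

Let $T_k'=\gamma\sum_iM_i\psi_k(i/n)$. Then $T_k-T_k'$ is $\pm\gamma$ times the sum of $\psi_k(F_n(Y_j))$ over the indices between $m$ and $m'$. Since $Em'=m$ and $\operatorname{var}(m')\lesssim n$, there are at most $n^{3/5}$ such indices, with probability $1-O(n^{-1/5})$. The probability that one of them has $F_n(Y_j)\in\{0,1\}$ is at most $2E|m'-m|/(n+1)\lesssim n^{-1/2}$. In this sum we may therefore replace $\psi_k(i/n)$ by $a_{ik}=\psi_k(i/n)I(0<i<n)$.

Given the $X$'s and $m'$, the summands are i.i.d.\ and equal $a_{ik}$ with probability $D_i$. The spacings can be written as $D_i=E_i/\sum_jE_j$ with i.i.d.\ standard exponential $E_i$. Use Bernstein's inequality, \eqref{grameq} and $|S_k|\lesssim\sqrt n\log n$. With probability $1-O(1/n)$ we get $\max_iD_i\lesssim(\log n)/n$ and, for all $k\le d$,
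\[
\Big|\sum_iD_ia_{ik}\Big|\lesssim n^{-1/2}\log n,\qquad\sum_iD_ia_{ik}^2\lesssim\log n .
\]
The summands are $O(n^{1/4})$, so a second application of Bernstein's inequality bounds all $d$ sums by $Cn^{3/10}\log n$. Thus
\begin{equation}\label{coup}
\max_{k\le d}|T_k-T_k'|\lesssim n^{-1/5}\log n\quad\text{with probability }1-O(n^{-1/5}).
\end{equation}

Now $T_k'=b_k+\Gamma_k$, where $\Gamma_k=\gamma\sum_i(M_i-\mu)a_{ik}$, and the vector $\Gamma$ is independent of $\mathbf b$. Since $n\gamma^2\mu(1+\mu)=1+O(1/n)$, \eqref{grameq} shows that the covariance of $\Gamma$ is entrywise within $O(n^{-1/10})$ of $\mathbf I_d$. Lemma~\ref{tools}(i) with $B\asymp n^{1/4}$, followed by Lemma~\ref{tools}(ii), gives $\varrho(\Gamma,\mathbf G)\lesssim n^{-1/20}\log n$. To finish, condition on $\mathbf b$ and use \eqref{coup} with Lemma~\ref{tools}(iii). \qed

\subsubsection{Proof of Proposition~\ref{lin}}

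Put $h=L/n$. By Bernstein's inequality at the points $i/n$ and monotonicity, with probability at least $1-Ce^{-L}$,
\begin{equation}\label{edf}
|F_n(z)-z|\lesssim\sqrt{v(z)h}+h\quad\text{for all }z\in[0,1].
\end{equation}
We work on this event. If $v(z)\ge C'h$ with $C'$ large, then $v\ge v(z)/2$ between $z$ and $F_n(z)$. Otherwise $|F_n(z)-z|\lesssim h$, and $v^{-3/4}$ has integral $O(h^{1/4})$ over any interval of that length. In both cases
\begin{equation}\label{delta}
|\Delta(z)|\lesssim K\sqrt h\,\{v(z)+h\}^{-1/4}.
\end{equation}
Also $v(F_n(z))+h\lesssim v(z)+h$. Since $\int v^{-1/2}$ and $n^{-1}\sum_i\{v(i/n)+h\}^{-1/2}$ are bounded, \eqref{l1} follows.

For \eqref{l2}, start from the identity
\begin{equation}\label{id}
\int_0^1\Delta+\frac1n\sum_i\psi(U_i)=\frac1n\sum_{i=0}^{n-1}\psi(i/n)-\int_0^1\Delta(z-)\{dF_n(z)-dz\}.
\end{equation}
The first term on the right is $O(K/n)$, as $\psi$ has integral zero and variation $O(K)$. For the second, the counting process $nF_n$ has compensator $n\nu$, where
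\[
\nu(dz)=\frac{1-F_n(z)}{1-z}\,dz .
\]
On $[0,1-h]$, \eqref{edf} shows that the density of $\nu$ is $1+O(\sqrt{h/(1-z)})$. Moreover, $n\nu([1-h,1])=\sum_i\eta_i$ with $\eta_i=\log_+\{h/(1-U_i)\}$ and $Ee^{\eta_i/2}=1+h$. So $\nu([1-h,1])\le4h$ with probability at least $1-e^{-L}$. Combining these facts with \eqref{delta} gives
\[
\int\Delta^2\,d\nu\lesssim K^2h,\qquad
\Big|\int\Delta\,(d\nu-dz)\Big|\lesssim Kh\int_0^1\frac{dz}{v(z)^{1/4}\sqrt{1-z}}+Kh\lesssim Kh .
\]

The process $\Delta(z-)$ is predictable. Hence $n\int\Delta(z-)(dF_n-d\nu)$ is the terminal value $\mathcal M$ of a martingale with jumps $O(K)$. On the events above, its predictable variation is $O(K^2L)$. For a martingale with jumps bounded by $B$,
\[
P(|\mathcal M|\ge x,\ \langle\mathcal M\rangle\le V)\le2\exp[-x^2/\{2(V+Bx)\}]
\]
(van de Geer, 1995, Lemma 2.1). Taking $x=CKL$ and returning to \eqref{id} proves \eqref{l2}.

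Finally, given the $U_i$, Bernstein's inequality and \eqref{l1} show that $|m^{-1}\sum_j\Delta(V_j)-\int\Delta|\lesssim Kh$ with probability at least $1-2e^{-L}$. This proves \eqref{l3}. \qed

\subsubsection{Proof of Proposition~\ref{super}}

The process $\bG$ is a mixed spherical spin glass. For pure spherical models, fluctuations of the maximum on this scale were found by Subag and Zeitouni (2017). We give a direct argument, based on the link between superconcentration and chaos (Chatterjee, 2014).

A Gaussian integration shows that the covariance of $\bG$ is $\xi(u\T w)$, where
\[
\xi(x)=\frac{c_\kappa^2}{2\sqrt{25-16x^2}}\Big\{e^{-\kappa^2(1-x)/(5-4x)}-e^{-\kappa^2(1+x)/(5+4x)}\Big\}.
\]
With the Lipschitz bound on $f$, this gives
\begin{equation}\label{cov}
\xi(u\T w)\lesssim e^{-\kappa^2|u-w|^2/18},\qquad E(\bG_u-\bG_w)^2\lesssim\kappa^2|u-w|^2 .
\end{equation}
By the Hermite expansion of $f$, $\xi$ is an odd power series with nonnegative coefficients summing to one. Truncate it at a high degree and renormalize. This preserves \eqref{cov}, and by Dudley's entropy bound it changes $M$ arbitrarily little in $L_2$. So we may assume that $\bG$ lives in a finite-dimensional space of polynomials. Its maximizer $u^*$ is almost surely unique, because $\xi(x)<1$ for $x<1$.

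Put $\delta=\ell/\kappa$ and $t=\sqrt{2q\log(1/\delta)}$. Then $\xi(u\T w)\le1/n$ whenever $|u-w|\ge\delta$. Dudley's bound gives
\[
E\sup_{w:|w-u|\le4\delta}\bG_w\le t_0:=C\sqrt{q\log\ell},
\]
with $C$ independent of $b$. Choose $b$ so large that $t_0\le t/20$. A maximal $\delta$-separated set has $\exp[\{1+o(1)\}t^2/2]$ points. The Sudakov--Fernique inequality on this set, and Gaussian concentration on the caps around its points, give $\{1-o(1)\}t\le EM\le2t$.

\medskip\noindent{\it Step 1.} We show that the highest peak rarely exceeds all distant values by much. For $y\in\R$, call $u$ a \emph{$y$-peak} if
\[
\bG_w\le\bG_u\ \text{ for }|w-u|\le2\delta,\qquad\bG_w\le\bG_u-y\ \text{ for }|w-u|\ge2\delta .
\]
Let $\mathcal N(y)$ be the expected number of $y$-peaks, so that $\mathcal N(0)=1$. We use the weighted Kac--Rice formula (Aza\"is and Wschebor, 2009, Chapter 6), which in this finite-dimensional setting is the coarea formula. By isotropy, for any fixed $u$,
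\[
\mathcal N(y)=C_{q,\xi}\,E\big[\det(-\nabla^2\bG_u)\,I(u\text{ is a $y$-peak})\,\big|\,\nabla\bG_u=0\big].
\]
The peak conditions define a convex set of pairs $(\bG,y)$. On this set $-\nabla^2\bG_u$ is positive semidefinite, and the determinant is log-concave on that cone. Marginals of log-concave functions are log-concave (Pr\'ekopa, 1973), so $\mathcal N$ is log-concave.

We next bound $\mathcal N(-6t)$ from below. Fix $z\in\mathcal S^{q-1}$ and write $\bG_w=\xi(w\T z)\bG_z+R_w$, where $R$ is independent of $\bG_z$ and $R_z=0$. By the inequalities of Jensen and Markov, with probability at least $1/3$ we have $R_w\le3t_0$ for $|w-z|\le4\delta$ and $R_w\le6t$ for all $w$. Suppose that also $\bG_z>6t_0$. Then $\bG_w<\bG_z$ for $\delta\le|w-z|\le4\delta$, and $\bG_w\le\bG_z+6t$ everywhere. The maximizer over the $4\delta$-cap around $z$ is thus a $(-6t)$-peak within distance $\delta$ of $z$.

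A $\delta$-cap has normalized area at most $(C\delta)^{q-1}$. For large $b$ it follows that
\[
\mathcal N(-6t)\ge\tfrac13\{1-\Phi(6t_0)\}(C\delta)^{-(q-1)}\ge e^q .
\]
Log-concavity now gives $\mathcal N(y)\le e^{-qy/(6t)}$ for $y>0$. In particular,
\begin{equation}\label{gap}
\mathcal N(y_0)\le e^{-\ell^2/6},\qquad y_0=\ell^2t/q .
\end{equation}

\medskip\noindent{\it Step 2.} Let $\bG'$ be an independent copy of $\bG$. For $r\in[0,1]$, put $\sigma=\sqrt{1-r^2}$ and $\bG^r=r\bG+\sigma\bG'$. Let $M^r$ and $u^r$ be the maximum and maximizer of $\bG^r$. The Gaussian covariance identity reads
\begin{equation}\label{varid}
\operatorname{var}(M)=\int_0^1E\xi_r\,dr,\qquad\xi_r=\xi\big((u^*)\T u^r\big).
\end{equation}
If $|u^*-u^r|\ge\delta$, then $\xi_r\le1/n$. Two other cases remain.

First suppose that $|u^*-u^r|<\delta$ and $\xi_r\le1/2$. On the set of pairs with $|u-w|\le\delta$ and $\xi(u\T w)\le1/2$, the process $\bG_u+\bG^r_w$ has variance at most $3$. This set splits into at most $(3/\delta)^q$ pieces, each with expected supremum at most $2t_0$. By Gaussian concentration, the supremum over the whole set exceeds $1.9t$ with probability at most $(3/\delta)^qe^{-(1.8t)^2/6}\le e^{-ct^2}$. On the other hand, $M+M^r>1.9t$ with probability at least $1-2e^{-ct^2}$. So this case has probability $O(1/n)$.

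Now suppose that $\xi_r>1/2$, and assume $\sigma\ge4y_0$. Consider the field
\[
\tilde\bG_w=\bG_w^r+\sigma\xi(w\T u^*).
\]
It is at least $M^r+\sigma/2$ at $u^r$, and at most $M^r+\sigma/4$ when $|w-u^*|\ge\delta$. Its maximizer is therefore a $y_0$-peak of $\tilde\bG$. Given $\bG$, the field $\tilde\bG$ arises from $\bG^r$ by shifting $\bG'$ by a Cameron--Martin vector of norm one. The likelihood ratio of such a shift has second moment $e$. By the Cauchy--Schwarz inequality and \eqref{gap}, this case has probability at most $\sqrt{e\mathcal N(y_0)}=O(1/n)$.

The set of $r$ with $\sigma<4y_0$ has length at most $16y_0^2$. Hence \eqref{varid} gives
\[
\operatorname{var}(M)\le16y_0^2+O(1/n)=O(b\,\ell^4q^{-1}\log\ell),
\]
which proves the proposition. \qed

\section{Proof of technical lemmas}\label{tech}

\subsection{Proof of Lemma~\ref{gram}}

Write $2z-1=\cos\vartheta$, so that $\sin\vartheta=2\sqrt{v(z)}$. Stieltjes' integral for $P_k$ (Szeg\H{o}, 1975, Section 4.8) states that
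\[
\psi_k(z)=\operatorname{Im}\{A_k(\vartheta)e^{\ii(k+1)\vartheta}\},\qquad
A_k(\vartheta)=\frac{2\sqrt{2k+1}}\pi\int_0^1\frac{x^k\,dx}{\sqrt{(1-x)(1-xe^{2\ii\vartheta})}} .
\]
We have $|1-xe^{2\ii\vartheta}|\ge\sin\vartheta$ and $\int_0^1x^k(1-x)^{-1/2}dx\lesssim k^{-1/2}$. Therefore
\begin{equation}\label{amp}
|A_k|\lesssim(\sin\vartheta)^{-1/2},\qquad|A_k'|\lesssim(\sin\vartheta)^{-3/2}.
\end{equation}
This gives $|\psi_k|\lesssim v^{-1/4}$, and hence the first bound in \eqref{grameq}. It also gives $|d\psi_k/d\vartheta|\lesssim k(\sin\vartheta)^{-1/2}$ when $\sin\vartheta\ge1/k$. When $\sin\vartheta<1/k$, the same estimate follows from Bernstein's inequality for trigonometric polynomials, $|d\psi_k/d\vartheta|\le k\sqrt{2k+1}$. As $|d\vartheta/dz|=v^{-1/2}$, we obtain $|\psi_k'|\lesssim kv^{-3/4}$.

Let $\omega_n$ be the measure with mass $1/n$ at each $i/n$, $0<i<n$, minus Lebesgue measure on $[0,1]$. We claim that, for every interval $I$ and $|r|\le2n+2$,
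\begin{equation}\label{disc1}
\Big|\int_Ie^{\ii r\vartheta}\,d\omega_n\Big|\lesssim n^{-1/5}.
\end{equation}
For $|r|\le n^{4/5}$, integration by parts gives the bound $O\{(1+|r|)/n\}$. For larger $|r|$, the Lebesgue integral is $O(1/|r|)$, by integration by parts in $\vartheta$. In the sum, discard the points within $\eta=|r|^{-1/4}$ of $0$, $1/2$ or $1$, at a cost $O(\eta)$. On each of the at most two remaining intervals, the phase $\phi(x)=r\vartheta(x/n)$ satisfies
\[
|\phi'|\lesssim\eta^{-1/2},\qquad|\phi''|\gtrsim\eta|r|/n^2 .
\]
Van der Corput's estimate (Zygmund, 1959, Chapter V, Section 4) bounds $|\sum e^{\ii\phi(i)}|$ by a constant times $(\max|\phi'|+1)\{(\min|\phi''|)^{-1/2}+1\}$. Here this is $O(n|r|^{-1/4})$, which proves \eqref{disc1}.

Finally,
\[
\psi_k\psi_l=\tfrac12\operatorname{Re}\big\{A_k\bar A_le^{\ii(k-l)\vartheta}-A_kA_le^{\ii(k+l+2)\vartheta}\big\}.
\]
On $\{\sin\vartheta\ge n^{-1/10}\}$, both amplitudes have supremum and variation $O(n^{1/10})$ by \eqref{amp}. Integration by parts with \eqref{disc1} shows that this region contributes $O(n^{-1/10})$ to $\int\psi_k\psi_l\,d\omega_n$. The complementary region contributes $O(n^{-1/10})$ as well, because $|\psi_k\psi_l|\lesssim v^{-1/2}$. \qed

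\subsection{Proof of Lemma~\ref{bias}}

{\it Step 1.} We smooth the grid. For an integer $J\ge1$, let $\mathsf F_J(y)=\sum_j(1-|j|/J)_+e^{2\pi\ii jy}$ be the Fej\'er kernel. Let $r_J$ be the $1$-periodic function equal to $\int_y^{1/2}\mathsf F_J$ on $(0,1)$. It has unit jumps at the integers and vanishes at the half-integers. Since $0\le\mathsf F_J(y)\lesssim\min\{J,1/(Jy^2)\}$ for $|y|\le1/2$, we have $\int_0^1r_J^2\lesssim1/J$.

With $I=[1/(2n),1-1/(2n)]$, put
\[
Q_k(J)=n\int_0^1\psi_k(z)\mathsf F_J(nz)\,dz,\qquad R_k(J)=\int_I\psi_k'(z)r_J(nz)\,dz .
\]
Integrate by parts on $I$, and use $|\psi_k|\le\sqrt{2k+1}$ off $I$. This gives
\begin{equation}\label{dec}
|S_k-Q_k(J)+R_k(J)|\le\sqrt{2k+1}.
\end{equation}
Legendre's differential equation gives $\int v\psi_k'\psi_l'=k(k+1)\delta_{kl}$. By Bessel's inequality,
\begin{equation}\label{bessel}
\sum_{k\le d}R_k(J)^2\le d(d+1)\int_I\frac{r_J(nz)^2}{v(z)}\,dz\lesssim\frac{d^2\log n}J .
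\end{equation}

\medskip\noindent{\it Step 2.} Let $s_k(x)=\sqrt{\pi x/2}\,\mathsf J_{k+1/2}(x)$, where $\mathsf J_\nu$ is the Bessel function. We use three classical facts (Watson, 1944, Sections 3.32, 3.2 and 13.74):
\begin{gather*}
\frac12\int_{-1}^1P_k(y)e^{\ii xy}\,dy=\frac{\ii^ks_k(x)}x,\qquad s_{k-1}(x)+s_{k+1}(x)=\frac{2k+1}xs_k(x),\\
s_k(x)^2\le\frac x{\sqrt{x^2-(k+1/2)^2}}\quad\text{for }x>k+\tfrac12 .
\end{gather*}
The first gives
\begin{equation}\label{Q}
Q_k(J)=\frac2\pi\sqrt{2k+1}\,\operatorname{Re}(\ii^k)\sum_{j\ge1}\Big(1-\frac jJ\Big)_+\frac{(-1)^{jn}s_k(\pi jn)}j .
\end{equation}
The third gives $|s_k(x)|\lesssim1$ for $k\le n+1$ and $x\ge\pi n$. Hence $|Q_k(J)|\lesssim\sqrt d\log(eJ)$ for $k\le d$. Taking $J=n^2$ in \eqref{dec} and \eqref{bessel} proves the first assertion of the lemma.

\medskip\noindent{\it Step 3.} The logarithm in \eqref{bessel} is too costly for small $J$, and we avoid it as follows. By the recurrence, $(2k+1)(x^{-1}-y^{-1})s_k(x)s_k(y)$ is the increment from $k-1$ to $k$ of $s_{k+1}(x)s_k(y)-s_k(x)s_{k+1}(y)$. Summing over $k$ gives, for $j\ne j'$,
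\begin{equation}\label{cd}
\Big|\sum_{k=1}^d(2k+1)s_k(\pi jn)s_k(\pi j'n)\Big|\lesssim\frac{njj'}{|j-j'|}.
\end{equation}
For $j=j'$ the sum is $O(d^2)$.

Let $d\ge n^{9/10}$, $J\le n^{1/4}$ and $J_*=\lceil\sqrt n\rceil$. The weights $w_j=(1-j/J_*)_+-(1-j/J)_+$ satisfy $0\le w_j\le\min(1,j/J)$ and vanish for $j\ge J_*$. In \eqref{Q}, bound $|\operatorname{Re}(\ii^k)|$ by one, expand the square, and apply \eqref{cd}. We get
\[
\sum_{k\le d}|Q_k(J_*)-Q_k(J)|^2\lesssim d^2\sum_j\frac{w_j^2}{j^2}+n\sum_{\substack{j,j'\le J_*\\ j\ne j'}}\frac1{|j-j'|}\lesssim\frac{d^2}J+n^{3/2}\log n\lesssim\frac{d^2}J .
\]
By \eqref{bessel}, also $\sum_{k\le d}R_k(J_*)^2\lesssim d^2/J$. Now use \eqref{dec} at $J_*$, the bound on $Q_k(J)$ and Chebyshev's inequality. For all integers $1\le J\le n^{1/4}$,
\[
\#\{k\le d:|S_k|>C\sqrt d\log(eJ)\}\lesssim d/J .
\]
Together with $\max_{k\le d}|S_k|\lesssim\sqrt d\log n$, this yields \eqref{tail} for a sufficiently small $c$. \qed

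\section*{References}
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}\small
\item Aza\"is, J.-M. and Wschebor, M. (2009). {\it Level Sets and Extrema of Random Processes and Fields}. Wiley.
\item Bera, A. K., Ghosh, A. and Xiao, Z. (2013). A smooth test for the equality of distributions. {\it Econometric Theory} 29, 419--446.
\item B\"ucher, A. and Kojadinovic, I. (2019). A note on conditional versus joint unconditional weak convergence in bootstrap consistency results. {\it J. Theoret. Probab.} 32, 1145--1165.
\item Chatterjee, S. (2014). {\it Superconcentration and Related Topics}. Springer.
\item Chernozhukov, V., Chetverikov, D. and Kato, K. (2017). Central limit theorems and bootstrap in high dimensions. {\it Ann. Probab.} 45, 2309--2352.
\item Chernozhukov, V., Chetverikov, D., Kato, K. and Koike, Y. (2022). Improved central limit theorem and bootstrap approximations in high dimensions. {\it Ann. Statist.} 50, 2562--2586.
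\item Chernozhukov, V., Chetverikov, D., Kato, K. and Koike, Y. (2026). Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions. arXiv:2611.21474.
\item H\'ajek, J. (1960). Limiting distributions in simple random sampling from a finite population. {\it Publ. Math. Inst. Hungar. Acad. Sci.} 5, 361--374.
\item Holst, L. and Rao, J. S. (1980). Asymptotic theory for some families of two-sample nonparametric statistics. {\it Sankhy\=a A} 42, 19--52.
\item Janic-Wr\'oblewska, A. and Ledwina, T. (2000). Data driven rank test for two-sample problem. {\it Scand. J. Statist.} 27, 281--297.
\item Lopes, M. E. and Masini, R. (2026). High-dimensional Gaussian and bootstrap approximation: near $1/\sqrt n$ rates with general covariance. arXiv:2611.17923.
\item Neyman, J. (1937). Smooth test for goodness of fit. {\it Skand. Aktuarietidskr.} 20, 149--199.
\item Pr\'ekopa, A. (1973). On logarithmic concave measures and functions. {\it Acta Sci. Math. (Szeged)} 34, 335--343.
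\item Subag, E. and Zeitouni, O. (2017). The extremal process of critical points of the pure $p$-spin spherical spin glass model. {\it Probab. Theory Related Fields} 168, 773--820.
\item Szeg\H{o}, G. (1975). {\it Orthogonal Polynomials}, 4th ed. American Mathematical Society.
\item van de Geer, S. (1995). Exponential inequalities for martingales, with application to maximum likelihood estimation for counting processes. {\it Ann. Statist.} 23, 1779--1801.
\item Vapnik, V. N. and Chervonenkis, A. Ya. (1971). On the uniform convergence of relative frequencies of events to their probabilities. {\it Theory Probab. Appl.} 16, 264--280.
\item Watson, G. N. (1944). {\it A Treatise on the Theory of Bessel Functions}, 2nd ed. Cambridge University Press.
\item Zhou, W.-X., Zheng, C. and Zhang, Z. (2017). Two-sample smooth tests for the equality of distributions. {\it Bernoulli} 23, 951--989. Numbering follows arXiv:1509.03459.
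\item Zygmund, A. (1959). {\it Trigonometric Series}, Vol. I, 2nd ed. Cambridge University Press.
\end{list}

\end{document}
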